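\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}

\title{\bf A Geometric Cosmological Sector in Loop Quantum Gravity and its Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We embed super-selection sectors of isotropic, locally rotationally symmetric and Bianchi I Loop Quantum Cosmology isometrically into the gauge- and diffeomorphism-invariant Hilbert space of Loop Quantum Gravity. The embedded states live on a cubic graph with arbitrarily many vertices, are exactly homogeneous and have nondegenerate volume. Every lattice-symmetric observable built from holonomies, fluxes, areas and volumes is intertwined with its cosmological counterpart, up to an error in norm of relative order $1/n$ in the total spin $n$. For Thiemann's Lorentzian Hamiltonian in its graph-preserving form the absolute error is $O(n^{-1/2})$, so the isotropic model is a subsystem of the full theory modulo compact operators. It follows that every self-adjoint extension of the full Hamiltonian has the whole real line as its spectrum. We also prove that the rate $n^{-1/2}$ is optimal: no embedding with these kinematical properties intertwines the dynamics exactly.
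\end{abstract}

\section{Introduction}

Loop Quantum Cosmology (LQC) \cite{abl} quantizes a phase space from which the inhomogeneous degrees of freedom have already been removed. To read its results as statements about Loop Quantum Gravity (LQG), one needs states of the full theory that solve the Gauss and diffeomorphism constraints and on which the full operators, including the Hamiltonian, act as the cosmological ones do.

Koslowski \cite{kos} extracted such a sector at the kinematical level. He obtained quantum mechanics on a circle for isotropic cosmology and on a 2-torus for the locally rotationally symmetric (LRS) model. The states used there have no volume, and the induced Hamilton constraint is empty. He left open the construction of a geometric embedding with nontrivial dynamics, the extension to Bianchi I, and the identification of super-selection sectors of LQC with sectors of diffeomorphism invariant LQG.

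Parts of this picture have been established since. The isotropic configuration space was determined in \cite{fleischhack,bk}, and Engle \cite{engle} embedded LQC into the distributional states of LQG prior to the diffeomorphism constraint. Beetle, Engle, Hogan and Mendon\c ca \cite{behm} defined a diffeomorphism invariant symmetric sector and proposed a strategy for an embedding. They carried it out for the reduction of Bianchi I LQC to isotropic LQC \cite{behm2}. The embeddings of \cite{bodendorfer} use a classical gauge fixing and different variables, while \cite{bruno} quantizes a classically homogeneous theory. Subspaces of symmetric states that are preserved by a class of Hamiltonians were given in \cite{kisielowski}.

Three lines of work on cubic graphs are closest to ours. Dapor and Liegener \cite{dl} found the cosmological Hamiltonian of \cite{ydm} as a coherent state expectation value. Kami\'nski and Liegener \cite{kl} showed that the classical lattice dynamics restricts to the fixed points of the lattice symmetries. M\"akinen \cite{mak1} showed that the full operators act at leading order in the spins within the states of Quantum-Reduced Loop Gravity \cite{ac}, and he considered the gauge averages of these states in \cite{mak2}. These states retain an independent spin on every edge, and a Bianchi I operator results when the graph has a single vertex \cite{mak3}.

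In this paper we remove the inhomogeneous degrees of freedom of a large cubic graph at the level of operators. We construct an explicit isometry $\iota$ from the cosmological Hilbert space, with flux basis $|n\rangle$, into the gauge- and diffeomorphism-invariant Hilbert space, such that
\begin{equation}\label{main}
 \|(H\iota-\iota H_{red})|n\rangle\|\le C|n|^{-1/2}.
\end{equation}
Here $H$ is the full graph-preserving Lorentzian Hamiltonian with the exact volume operator. The operator $H_{red}$ is an LQC difference operator, whose coefficients grow like $|n|^{1/2}$. Agreement at leading order, with the usual relative fluctuations $|n|^{-1/2}$, would only give a bounded error. We gain a full power of $|n|$ and show that this gain survives the projection to gauge invariant states. The error then tends to zero, so spectral information passes from LQC to LQG. In the isotropic model we also show that (\ref{main}) cannot be improved.

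Section 2 fixes the setting and defines geometric embeddings. Section 3 constructs the states and provides the estimates for them. In section 4 we prove the embedding theorem and apply it to the dynamics. Section 5 compares the result with standard LQC and proves its optimality.

\section{Preliminaries}

We use units in which fluxes are measured in spin, and we drop the constant prefactors of the volume and the Hamiltonian.

\subsection{Loop Quantum Gravity on a Cubic Graph}

Let $\Gamma$ be the cubic graph in the 3-torus with vertices $v\in(\mathbb Z/N)^3$, where $N\ge4$ is even. We label the six directions by $\alpha\in\{\pm1,\pm2,\pm3\}$, with unit vectors $e_{-a}=-e_a$ and generators $\tau_{\pm a}=\mp\frac i2\sigma_a$. The holonomy from $v$ to $v+e_\alpha$ is $h_{v,\alpha}=h_{v+e_\alpha,-\alpha}^{-1}$, so the configuration space is $\mathbb X=SU(2)^{3N^3}$.

The flux $J^i_{v,\alpha}$ is $-i\frac d{dt}$ along $h_{v,\alpha}\mapsto e^{t\tau_i}h_{v,\alpha}$. The corresponding function $X^i_{v,\alpha}$ on $T^*\mathbb X$ satisfies $\{h_{v,\alpha},X^i_{v,\alpha}\}=\tau_ih_{v,\alpha}$. We write $\Delta_e=j_e(j_e+1)$ for the squared area dual to the edge $e$, and $\Delta=\sum_e\Delta_e$. The Ashtekar--Lewandowski volume \cite{vol} at $v$ is
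\begin{equation}
 V_v=|Q_v|^{1/2},\quad Q_v=\det(E_{v,1},E_{v,2},E_{v,3}),\quad E_{v,a}=\tfrac12(J_{v,a}-J_{v,-a}).
\end{equation}
All operators are defined on finite linear combinations of spin network functions.

Gauge transformations act by $h_{v,\alpha}\mapsto g_vh_{v,\alpha}g^{-1}_{v+e_\alpha}$, and $\Pi$ denotes the orthogonal projection onto the gauge invariant functions in $L^2(\mathbb X)$. Let $\mathcal K\subset L^2(\mathbb X)$ be the space of functions that are gauge invariant, invariant under lattice translations, and carry nonzero spin on every edge.

This is a space of diffeomorphism invariant states. Indeed, a diffeomorphism that is isotopic to the identity and preserves $\Gamma$ lifts to an automorphism of the graph $\mathbb Z^3$ which commutes with the deck transformations. It therefore acts on $\Gamma$ as a translation. Group averaging \cite{almmt} over the identity component of the diffeomorphism group thus identifies $\mathcal K$, up to one overall normalization, isometrically with the subspace of $\mathcal H_{diff}$ that belongs to the class of $\Gamma$.

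\subsection{Bianchi Cosmology}\label{bianchi}

A model is specified by a partition of $\{1,2,3\}$ into $r$ classes $I$. The cases $r=1,2,3$ are the isotropic, LRS and Bianchi I models. We denote the number of edges with direction in $I$ by $N_I$, and their total spin by $\hat n_I=\sum_{e\in I}j_e$.

A proper rotation $R$ of the cube lifts to $g_R\in SU(2)$ with $g_R\tau_\alpha g_R^{-1}=\tau_{R\alpha}$. It acts on $\mathbb X$ by $h'_{Rv,R\alpha}=g_Rh_{v,\alpha}g_R^{-1}$. Let $S$ be the finite group generated by the lattice translations and by those rotations that preserve each class. It acts isometrically on $\mathbb X$ and canonically on $T^*\mathbb X$.

At a fixed point of $S$, parallel edges carry equal data. The half turn about the axis $a$ forces the data of direction $a$ to commute with $\tau_a$, and the quarter turns equate the directions within a class. The fixed points are therefore
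\begin{equation}\label{sector}
 h_{v,\alpha}=e^{\theta_a\tau_\alpha},\qquad X_{v,\alpha}=j_ae_\alpha,\qquad a=|\alpha|,
\end{equation}
with $\theta_a=\theta_I$ and $j_a=n_I/N_I$ for $a\in I$. The fixed set in $\mathbb X$ is an $r$-torus $\mathbb T$. The {\bf cosmological phase space} $\Sigma$ is the part of (\ref{sector}) where all $n_I>0$.

The canonical one-form restricts to $\sum_In_Id\theta_I$. The Hamiltonian vector field of an $S$-invariant function is fixed by $S$ and hence tangent to $\Sigma$. Poisson brackets with such a function can thus be computed within $\Sigma$. This is the symmetry restriction of \cite{kl}.

\subsection{Observables}

We consider operators that are given by finite expressions of the following kind, each with an {\bf order}:
\begin{enumerate}
 \item Constants and matrix elements of holonomies have order $0$, and fluxes have order $1$.
 \item For $s>0$, the operators $|Q_v|^s$ and $\Delta_e^s$ have orders $3s$ and $2s$. For any real $s$, the operator $\Delta^s$ (set to zero on constant functions) has order $2s$.
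 \item Linear combinations of expressions of order $d$ have order $d$. If $A,B$ have orders $d,d'$, then $AB$ has order $d+d'$ and $\frac1i[A,B]$ has order $d+d'-1$.
\end{enumerate}
The {\bf symbol} $A^{cl}$ is obtained by replacing $J$ by $X$ and $\frac1i[\,,]$ by the Poisson bracket. It is smooth near $\Sigma$ and homogeneous of degree $d$ in the fluxes. We call $A$ an {\bf observable} if the operator and its symbol are gauge invariant. The formal adjoint $A^*$ is then an observable with symbol $\overline{A^{cl}}$. Every expression changes the spins by bounded amounts.

On $\Sigma$ the symbol of an observable is a finite sum
\begin{equation}
 A^{cl}(\theta,n)=\sum_{m\in\mathbb Z^r}A_m(n)e^{im\cdot\theta},
\end{equation}
with smooth coefficients that are homogeneous of degree $d$. The sum is finite because the fluxes in (\ref{sector}) do not depend on $\theta$. Half-integer frequencies are absent because the gauge transformation $g_v=(-1)^{\sum_{a\in I}v_a}$ shifts $\theta_I$ by $2\pi$.

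We call $A$ {\bf tangential} if $dA^{cl}$ is $S$-invariant at the points of $\Sigma$, that is, if the classical flow of $A$ is tangent to $\Sigma$. This holds if $A^{cl}$ is $S$-invariant. It also holds if $A^{cl}$ vanishes to second order on $\Sigma$.

\subsection{Geometric Embeddings}

We put $|n|=\sum_In_I$. A {\bf cone} is a set $\{n\in\mathbb N^r:n_I\ge\kappa|n|\textrm{ for all }I\}$ with $\kappa>0$, so it consists of geometries with bounded anisotropy. In the isotropic model this is no restriction.

Let $\Lambda\subset\mathbb N^r$ contain all but finitely many points of each cone. The cosmological Hilbert space is $\ell^2(\Lambda)$ with basis $|n\rangle=e^{in\cdot\theta}$. The cosmological counterpart of an observable is the symmetrically ordered quantization of its restricted symbol,
\begin{equation}
 A_{red}|n\rangle=\sum_{m:\,n+m\in\Lambda}A_m(n+\tfrac m2)\,|n+m\rangle .
\end{equation}

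\begin{defi}
A {\bf geometric embedding} is an isometry $\iota:\ell^2(\Lambda)\to\mathcal K$ such that on every cone:

(G1) $\hat n_I\iota|n\rangle=n_I\iota|n\rangle$, and the smallest spin occurring in $\iota|n\rangle$ tends to infinity with $|n|$.

(G2) Every observable $A$ of order $d$ satisfies
\begin{equation}\label{G2}
 \|(A\iota-\iota A_{red})|n\rangle\|\le C|n|^{d-\delta},
\end{equation}
with $\delta=1$ if $A$ is tangential and $\delta=\frac12$ in general.
\end{defi}

The norm is that of $L^2(\mathbb X)$, so (\ref{G2}) also makes sense for local observables. Here and below, $C$ and $c$ are positive constants that may depend on $N$, the cone and the operators involved, but not on $n$.

By (G1), the vectors in (\ref{G2}) are orthogonal when their labels $n$ are further apart than a fixed distance. For finitely supported $\chi$ in a cone we therefore have
\begin{equation}\label{band}
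 \|(A\iota-\iota A_{red})\chi\|\le C\,\big\||n|^{d-\delta}\chi\big\| .
\end{equation}

\section{Reduction Maps from Averaged Holonomies}

\subsection{Strategy}

In \cite{kos} the function $e^{in\theta}$ is first extended to the full configuration space as a power of one holonomy matrix element on one edge. We average this matrix element over the graph before we take its power. All quanta of spin then occupy the same homogeneous mode, which is reminiscent of the condensates of \cite{gos}. The proof that this yields a geometric embedding has three steps:
\begin{enumerate}
 \item The states are concentrated within a distance $|n|^{-1/2}$ of $\mathbb T$. Polynomials in holonomies and fluxes act on them through their symbols, and symmetry removes the error that is linear in this distance.
 \item The projection $\Pi$ reduces the norm of the states by a large power of $|n|$. We show that it reduces the errors by at least the same power.
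 \item Areas and volumes are replaced by Taylor polynomials, with an error smaller than any prescribed power of $|n|$. This idea is taken from Giesel and Thiemann \cite{aqg3}.
\end{enumerate}

\subsection{Construction of the States}

For the edge $e$ from $v$ to $v+e_\alpha$ we set
\begin{equation}
 z_e=z_\alpha(h_{v,\alpha}),\qquad z_\alpha(g)=\Tr\big((\tfrac12-i\tau_\alpha)g\big).
\end{equation}
If $g=x_0+2\sum_ax_a\tau_a$, then $z_{\pm a}(g)=x_0\pm ix_a$. In particular $z_e$ does not depend on the orientation of $e$. We define
\begin{equation}\label{psi}
 \zeta_I=\frac1{N_I}\sum_{e\in I}z_e,\qquad \psi_n=\prod_I\zeta_I^{2n_I}.
\end{equation}
These functions are $S$-invariant, and $\psi_n$ restricts to $e^{in\cdot\theta}$ on $\mathbb T$. Expanding the powers gives
\begin{equation}\label{multi}
 \psi_n=\sum_kp_n(k)\,z^k,\qquad z^k=\prod_ez_e^{k_e}.
\end{equation}
Here $p_n$ is the product of the multinomial distributions in which $2n_I$ quanta are placed uniformly on the $N_I$ edges of class $I$. The monomial $z^k$ has spins $j_e=k_e/2$ and squared norm $\prod_e(k_e+1)^{-1}$.

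Let $\psi_n^\circ$ be the sum (\ref{multi}) without the terms in which some $k_e$ is less than half its mean $2n_I/N_I$. Since $|z^k|\le1$, the exponential tail bound for the binomial distribution gives
\begin{equation}\label{cut}
 \|\psi_n-\psi_n^\circ\|\le Ce^{-c|n|}
\end{equation}
on every cone. Our embedding is
\begin{equation}\label{iota}
 \iota|n\rangle=\frac{\Phi_n}{\|\Phi_n\|},\qquad \Phi_n=\Pi\psi_n^\circ,\qquad \Lambda=\{n:n_I\ge1,\ \Phi_n\ne0\}.
\end{equation}
The $\Phi_n$ lie in $\mathcal K$ and are eigenvectors of the $\hat n_I$ with distinct eigenvalues $n$. Thus $\iota$ is an isometry that satisfies (G1). Lemma \ref{lower} will show that $\Lambda$ is large enough.

From now on $n$ is a large element of a fixed cone and $\ep=1/|n|$. We denote the codimension of $\mathbb T$ in $\mathbb X$ by $\ell=9N^3-r$.

\subsection{Action of Holonomies and Fluxes}

Let us view each copy of $SU(2)$ as the unit sphere in $\mathbb R^4$. The squared Euclidean distance from $\mathbb T$ is
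\[
 \rho^2=\sum_I\min_{\theta_I}\sum_{e\in I}\big(2-2\,{\rm Re}(z_ee^{-i\theta_I/2})\big)=\sum_I2N_I(1-|\zeta_I|).
\]
Hence $|\psi_n|\le e^{-c\rho^2/\ep}$. Integration over the $\ell$ normal directions gives, for every $L\ge0$,
\begin{equation}\label{moments}
 \|\rho^L\psi_n\|\le C\ep^{L/2+\ell/4}.
\end{equation}

A {\bf scaled polynomial} $B$ is a noncommutative polynomial of fixed degree in the holonomy matrix elements, the operators $\ep J$ and the number $\ep$, whose coefficients are bounded functions of $n$. Its symbol $b$ arises by replacing $\ep J$ by $X$ and then setting $\ep=0$. If $B,B'$ are scaled polynomials, then so is $\frac1{i\ep}[B,B']$, and its symbol is $\{b,b'\}$. We denote the torus of points $(\theta,\ep n)$ in $\Sigma$ by $\Sigma_n$.

\begin{lem}\label{poly}
Let $B$ be a scaled polynomial with $b|_{\Sigma_n}=\sum_mb_me^{im\cdot\theta}$, where $2m\in\mathbb Z^r$.

(a) We have $\|B\psi_n-\sum_mb_m\psi_{n+m}\|\le C\ep^{\delta+\ell/4}$ with $\delta=\frac12$. If $db$ is $S$-invariant at the points of $\Sigma_n$, then this holds with $\delta=1$.

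(b) If the symbol of a scaled polynomial $Y$ vanishes on $\Sigma_n$, then $\|Y^LB\psi_n\|\le C\ep^{L/2+\ell/4}$ for every fixed $L$.
\end{lem}

{\it Proof.} Every function in the statement is a finite sum of bounded multiples of functions $\psi_{n+m}$ with bounded $m$. It is therefore exponentially small outside the set $U$ where all $|\zeta_I|>\frac12$. On $U$ we have the operator identity
\[
 \psi_n^{-1}\,\ep J^i_{v,\alpha}\,\psi_n=\xi^i_{v,\alpha}+\ep J^i_{v,\alpha},\qquad
 \xi^i_{v,\alpha}=\sum_I2\ep n_I\,\frac{J^i_{v,\alpha}\zeta_I}{\zeta_I}.
\]
The functions $\xi$ are bounded together with all their derivatives, uniformly in $n$. On $\mathbb T$ one has $J^i_{v,\alpha}z_e=\frac12e_\alpha^iz_e$ for the edge $e$ of $(v,\alpha)$. Hence $\xi_{v,\alpha}=\ep n_Ie_\alpha/N_I$ there, which means $(h,\xi(h))\in\Sigma_n$ for $h\in\mathbb T$. Multiplying out gives
\begin{equation}\label{conj}
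 \psi_n^{-1}B\psi_n=b(h,\xi(h))+\sum_{t\ge1}\ep^tB_t,
\end{equation}
a finite sum in which $B_t$ is a differential operator of order at most $t$ with uniformly smooth coefficients.

(a) The function $f=b(h,\xi(h))-\sum_mb_m\prod_I\zeta_I^{2m_I}$ vanishes on $\mathbb T$, so $|f|\le C\rho$. By (\ref{conj}) the vector to be estimated equals $(f+O(\ep))\psi_n$ on $U$. The first claim follows from (\ref{moments}).

For the second claim, notice that the $\xi$ are the components of the $S$-invariant complex one-form $-i\ep\,d\log\psi_n$. By the chain rule and the hypothesis on $db$, the differential $df$ is $S$-invariant at the points of $\mathbb T$. The gradients of the real and imaginary parts of $f$ are then fixed by $S$, so they are tangent to the fixed set $\mathbb T$. Since $f$ vanishes on $\mathbb T$, they are zero. Thus $|f|\le C\rho^2$, and (\ref{moments}) gives $\delta=1$.

(b) Say that a function has weight $L$ if it is a finite sum $\sum_t\ep^tf_t$, with uniformly smooth $f_t$ that vanish to order at least $L-2t$ on $\mathbb T$. Apply (\ref{conj}) to $Y$. The first term vanishes on $\mathbb T$ and raises the weight by one. The term with index $t$ raises it by at least $2t-t\ge1$. Hence $Y^LB\psi_n/\psi_n$ has weight $L$ and is bounded by $C(\rho+\ep^{1/2})^L$. The claim follows from (\ref{moments}). $\square$

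\subsection{Imposing the Gauss Constraint}

The joint eigenvectors of the spins $j_e$ and the magnetic numbers $m_{v,\alpha}=e_\alpha\cdot J_{v,\alpha}$ form an orthonormal basis of $L^2(\mathbb X)$. A vector has {\bf depth} at most $L$ if it is a combination of basis vectors with $j_e-m_{v,\alpha}\le L$ at both ends of every edge. The monomials $z^k$ have depth zero. A flux or a holonomy matrix element raises the depth by at most one, so $B\psi_n$ has bounded depth for every scaled polynomial $B$.

The gauge group acts at each vertex on a tensor product of six representations. For a normalized basis vector $\varphi$ this gives
\begin{equation}\label{diag}
 \|\Pi\varphi\|^2=\prod_v\int_{SU(2)}dg\prod_\alpha D^{j_e}_{m_{v,\alpha}m_{v,\alpha}}(g),
\end{equation}
where each Wigner matrix refers to its own axis $e_\alpha$.

\begin{lem}\label{upper}
If $\varphi$ has depth at most $L$ and all its spins are at least $c/\ep$, then $\|\Pi\varphi\|\le C\ep^{3N^3/4}\|\varphi\|$.
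\end{lem}

{\it Proof.} Put $z=z_\alpha(g)$ and $y=1-|z|^2$. Realizing spin $j$ on homogeneous polynomials in two variables gives
\[
 D^j_{j-l,j-l}(g)=\sum_{s=0}^l\binom{2j-l}s\binom ls(-y)^sz^{2j-l-s}\bar z^{\,l-s}.
\]
For $l\le L$ and $j\ge2L$, the modulus is at most $|z|^{2j-2l}(1+2jy)^l\le Ce^{-jy/4}$. The six values of $y$ add up to $4|x|^2$, where $x=(x_1,x_2,x_3)$. Each integral in (\ref{diag}) is therefore bounded by $C\int dg\,e^{-c|x|^2/\ep}\le C\ep^{3/2}$. This proves the claim for basis vectors.

For fixed spins there are at most $(L+1)^{6N^3}$ basis vectors of depth at most $L$, so the Cauchy--Schwarz inequality extends the claim to their span. Different spin assignments remain orthogonal after applying $\Pi$, which gives the general case. $\square$

\begin{lem}\label{lower}
With $w=\ep^{(\ell+3N^3)/4}$ we have $cw\le\|\Phi_n\|\le Cw$.
\end{lem}

{\it Proof.} The upper bound follows from Lemma \ref{upper} and (\ref{moments}). For the lower bound we use (\ref{multi}) and (\ref{diag}):
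\begin{equation}\label{norm}
 \|\Phi_n\|^2=\sum_k\frac{p_n(k)^2}{\prod_e(k_e+1)}\prod_vI_v(k),\qquad
 I_v=\int dg\prod_{a=1}^3(x_0+ix_a)^{k_a}(x_0-ix_a)^{k_{-a}} .
\end{equation}
The sum runs over the terms of $\psi_n^\circ$, and $k_{\pm a}$ are the exponents of the six edges at $v$. Each $I_v$ is the squared norm of a Livine--Speziale intertwiner \cite{ls}, so all terms are nonnegative. We keep only those $k$ whose entries are even and lie within $\ep^{-1/2}$ of their means. There are at least $c\ep^{-(3N^3-r)/2}$ of them, and Stirling's formula gives $p_n(k)\ge c\ep^{(3N^3-r)/2}$ for each.

We claim that $I_v\ge c\ep^{3/2}$ for these $k$. By compactness it suffices to consider a sequence $\ep\to0$ along which $\ep k_{\pm a}\to p_a>0$ and $\ep^{1/2}(k_a-k_{-a})\to q_a$. The integrand is even under $g\mapsto-g$, and its modulus is at most $e^{-c|x|^2/\ep}$. The Haar measure on the hemisphere $x_0>0$ is $d^3x/(2\pi^2x_0)$. We discard the exponentially small contribution of $|x|>\frac12$ and substitute $x=\ep^{1/2}y$. Dominated convergence yields
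\[
 \ep^{-3/2}I_v\ \to\ \frac1{\pi^2}\int_{\mathbb R^3}d^3y\,\exp\Big(-\sum_ap_a(|y|^2-y_a^2)+iq\cdot y\Big).
\]
This is the Fourier transform of a nondegenerate real Gaussian and hence strictly positive, which proves the claim. Inserting these bounds into (\ref{norm}) gives
\[
 \|\Phi_n\|^2\ge c\,\ep^{(3N^3-r)/2}\,\ep^{3N^3}\,\ep^{3N^3/2}=cw^2.\qquad\square
\]

\section{Embedded Loop Quantum Cosmology}

\subsection{Application to Observables}

\begin{thm}\label{embed}
The map (\ref{iota}) is a geometric embedding for the isotropic, the LRS and the Bianchi I model.
\end{thm}

{\it Proof.} By Lemma \ref{lower}, $\Lambda$ contains all but finitely many points of each cone. It remains to prove (G2). Let $A$ be an observable of order $d$ whose expression contains $q$ commutators. Then $\ep^dA$ is given by the same expression, with $J$ replaced by $\ep J$ and $\frac1i[\,,]$ by $\frac1{i\ep}[\,,]$.

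{\it Step 1: Removal of the non-polynomial factors.} These factors have the form $|R|^s$, where $R$ is one of $\ep^3Q_v$, $\ep^2\Delta_e$, $\ep^2\Delta$. The symbol of $R$ has a constant value $R_0\in[c,C]$ on $\Sigma_n$. Let $t$ be the Taylor polynomial of degree $L-1$ of $x^s$ at $R_0$, and let $B$ be obtained from $\ep^dA$ by replacing each $|R|^s$ by $t(R)$.

The operator $B$ is a scaled polynomial. Each Poisson bracket lowers the order of vanishing by at most one, so $b-A^{cl}$ vanishes to order at least $L-q$ on $\Sigma_n$. For $L\ge q+2$ we thus have $b_m=\ep^dA_m(n)$ and $db=dA^{cl}$ on $\Sigma_n$.

All vectors that occur have total spin $|n|+O(1)$. On such vectors the spectrum of $R$ lies in a fixed compact interval, which avoids zero if $R=\ep^2\Delta$. Consequently all elementary factors of $\ep^dA$ are uniformly bounded there, and $\big||x|^s-t(x)\big|\le C|x-R_0|^L$ on the spectrum. The spectral theorem and Lemma \ref{poly}(b) give, for every scaled polynomial $B'$,
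\begin{equation}\label{taylor}
 \|(|R|^s-t(R))B'\psi_n\|\le C\|(R-R_0)^LB'\psi_n\|\le C\ep^{L/2+\ell/4}.
\end{equation}
Now expand all commutators into products, which costs at most a factor $\ep^{-q}$. In each product, replace the factors $|R|^s$ one at a time, starting from the right. Every replacement produces an error of the form (\ref{taylor}), multiplied from the left by bounded operators. For $L\ge2q+2+\frac32N^3$ we obtain
\begin{equation}\label{replace}
 \|(\ep^dA-B)\psi_n\|\le C\ep^{L/2-q+\ell/4}\le C\ep w .
\end{equation}

{\it Step 2: Projection.} The vector $B\psi_n-\sum_mb_m\psi_{n+m}$ has bounded depth. Its norm is $O(\ep^{\delta+\ell/4})$ by Lemma \ref{poly}(a), with $\delta$ as in (G2). By (\ref{cut}), its component with some spin below $c/\ep$ is exponentially small for a suitable $c$. Lemma \ref{upper} therefore bounds its projection by $C\ep^\delta w$. Since $A$ commutes with $\Pi$, we conclude from (\ref{cut}) and (\ref{replace}) that
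\begin{equation}\label{unnorm}
 A\Phi_n=\sum_mA_m(n)\Phi_{n+m}+O(|n|^{d-\delta}w).
\end{equation}

{\it Step 3: Normalization.} Put $Z_n=\|\Phi_n\|^2$. We evaluate $\langle\Phi_{n+m},A\Phi_n\rangle=\langle A^*\Phi_{n+m},\Phi_n\rangle$ by applying (\ref{unnorm}) to $A$ on the left and to $A^*$ on the right. This gives
\[
 A_m(n)Z_{n+m}=A_m(n+m)Z_n+O(|n|^{d-\delta}w^2).
\]
A bounded shift of $n$ changes $A_m(n)$ by $O(|n|^{d-1})$, and $Z_n\ge cw^2$ by Lemma \ref{lower}. Using $|\sqrt x-1|\le|x-1|$ we find
\[
 A_m(n)\sqrt{Z_{n+m}/Z_n}=A_m(n+\tfrac m2)+O(|n|^{d-\delta}).
\]
Dividing (\ref{unnorm}) by $\sqrt{Z_n}$ now yields (\ref{G2}). $\square$

\subsection{Comments about the Embedding}

$\bullet$ The states $\iota|n\rangle$ are exactly $S$-invariant. The distributions of areas and volumes are therefore the same throughout the graph, which implies the conditions of geometric homogeneity formulated in \cite{kos}. The geometry is also sharp and nondegenerate: (G2) gives $V_v\iota|n\rangle=\sqrt{j_1j_2j_3}\,\iota|n\rangle$ with relative error $O(|n|^{-1/2})$ at every vertex. For the total volume the relative error is $O(|n|^{-1})$.

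$\bullet$ The pair $(P,i)=(\iota^*,\iota)$ satisfies $Pi=id$ and takes the place of the quantum embedding of \cite{kos}. For tangential observables of orders $d,d'$, the operator
\[
 PABi-(PAi)(PBi)=PA(1-iP)Bi
\]
has matrix elements $O(|n|^{d+d'-2})$, by (G2) for $A^*$ and $B$. This is one order below the commutator, so the reduction respects both products and commutators at leading order.

$\bullet$ The $U(1)$ point holonomies $U_v$ of the Higgs field in \cite{kos} can be included as a further class, with $\zeta_0=N^{-3}\sum_vU_v$ and a factor $\zeta_0^{n_0}$ in (\ref{psi}). Their momenta have order one, and the total charge $n_0$ is a further component of $n$. The codimension $\ell$ increases by $N^3-1$, and the lower bound for (\ref{norm}) acquires the matching factor $\ep^{(N^3-1)/2}$. Since $\Pi$ does not act on the $U_v$, the proof of Theorem \ref{embed} is otherwise unchanged.

\subsection{Dynamics}

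We use Thiemann's Hamiltonian \cite{qsd} in its graph-preserving form \cite{aqg1,dl}. Let $h_{v,\alpha\alpha'}$ be the holonomy of the plaquette at $v$ that runs first along $e_\alpha$ and then along $e_{\alpha'}$. Put $\epsilon_{\alpha\alpha'\alpha''}=\det(e_\alpha,e_{\alpha'},e_{\alpha''})$ and $\nabla_{v,\alpha}B=\frac1ih_{v,\alpha}[B,h_{v,\alpha}^{-1}]$, and write ${\rm Re}\,B=\frac12(B+B^*)$. With the Immirzi parameter $\beta$ we define
\begin{equation}\label{ham}
\begin{split}
 H^E_v&=-\tfrac12\,{\rm Re}\sum\epsilon_{\alpha\alpha'\alpha''}\Tr\big(h_{v,\alpha\alpha'}\nabla_{v,\alpha''}V_v\big),\qquad
 K=\tfrac1i\Big[\sum_vH^E_v,\sum_vV_v\Big],\\
 H^L_v&=-{\rm Re}\sum\epsilon_{\alpha\alpha'\alpha''}\Tr\big(\nabla_{v,\alpha}K\,\nabla_{v,\alpha'}K\,\nabla_{v,\alpha''}V_v\big),\\
 H_v&=H^E_v-(1+\beta^{-2})H^L_v,\qquad H=\sum_vH_v .
\end{split}
\end{equation}
The operator $K$ has order $1$. The operator $H$ is an observable of order $\frac12$, and its symbol is invariant under all translations and proper rotations of the lattice. It is the constraint with unit lapse, and also the physical Hamiltonian when nonrotational dust serves as a clock \cite{dust}.

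As usual, $H$ becomes an operator on $\mathcal K$ by discarding terms with a vanishing spin. By (G1) this has no effect on $H\iota|n\rangle$ for large $n$.

This operator has self-adjoint extensions. To see this, consider the conjugation that combines complex conjugation with the inversion $h_{v,\alpha}\mapsto h_{-v,-\alpha}$. It preserves $\mathcal K$, maps $V_v$ to $V_{-v}$, and reverses the signs of $\epsilon$ and of each factor $\frac1i$. The traces in (\ref{ham}) are real multilinear forms in the components $x_0,x_a$ of the holonomies. Thus $K$ changes sign and $H$ is invariant, so von Neumann's theorem applies.

Let us now calculate the symbol on the Bianchi I phase space; the other models follow by restriction. The matrices $2\tau_a$ multiply like quaternion units. For orthogonal directions with $a=|\alpha|$ and $b=|\alpha'|$ this gives
\[
 \Tr(h_{v,\alpha\alpha'}\tau_{\alpha''})=-\tfrac12\epsilon_{\alpha\alpha'\alpha''}\sin\theta_a\sin\theta_b,\qquad
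 \Tr(\tau_\alpha\tau_{\alpha'}\tau_{\alpha''})=-\tfrac14\epsilon_{\alpha\alpha'\alpha''}.
\]
The symbol of $\nabla_{v,\alpha}B$ is $\{h_{v,\alpha},B^{cl}\}h_{v,\alpha}^{-1}$. For $B=V_v$ it equals $\tau_\alpha\sqrt{j_1j_2j_3}/(4j_a)$. Each value of $|\alpha''|$ occurs in 16 triples, so
\[
 (H^E_v)^{cl}=\sum_{(abc)}\sqrt{\frac{j_aj_b}{j_c}}\,\sin\theta_a\sin\theta_b,
\]
where the sum runs over the cyclic permutations of $(123)$. The remaining brackets involve invariant functions and can be computed within $\Sigma$, by section \ref{bianchi}. We obtain
\[
 K^{cl}=\sum_an_aK_a,\qquad(\nabla_{v,\alpha}K)^{cl}=K_a\tau_\alpha,\qquad K_a=\tfrac12\sin\theta_a(\cos\theta_b+\cos\theta_c),
\]
and therefore
\begin{equation}\label{hB}
 H^{cl}=N^3\sum_{(abc)}\sqrt{\frac{j_aj_b}{j_c}}\,\Big(\sin\theta_a\sin\theta_b-(1+\beta^{-2})K_aK_b\Big).
\end{equation}
In the isotropic model, where $n=3N^3j$, this becomes
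\begin{equation}\label{hiso}
 H^{cl}=\sqrt n\,F(\theta),\qquad F(\theta)=-\frac{\sqrt{3N^3}}{\beta^2}\sin^2\theta\,\big(1-(1+\beta^2)\sin^2\theta\big).
\end{equation}
These classical expressions are known \cite{ydm,dl,gqmm}. Theorem \ref{embed} turns them into statements about operators.

\begin{thm}\label{dyn}
The estimate (\ref{main}) holds on every cone in each of the three models. In the isotropic model, the following holds for every self-adjoint extension $\bar H$ of $H$ on $\mathcal K$:

(a) $H_{red}$ is essentially self-adjoint, and $H\iota-\iota H_{red}$ extends to a compact operator.

(b) The operators $e^{-it\bar H}\iota-\iota e^{-itH_{red}}$ and $f(\bar H)\iota-\iota f(H_{red})$ are compact for all $t\in\mathbb R$ and $f\in C_0(\mathbb R)$.

(c) The spectrum of $\bar H$ is $\mathbb R$.
\end{thm}

{\it Proof.} The estimate (\ref{main}) is (G2) with $d=\frac12$ and $\delta=1$.

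(a) By (\ref{band}), $T=H\iota-\iota H_{red}$ is the product of a bounded operator and the compact operator $n^{-1/2}$. Suppose that $H_{red}^*\chi=\pm i\chi$, and let $c_R$ be a smooth cutoff function of $n/R$. Then $\|[H_{red},c_R]\|=O(R^{-1/2})$. Since $\langle c_R\chi,H_{red}c_R\chi\rangle$ is real, we get $\|c_R\chi\|^2\le CR^{-1/2}\|\chi\|^2$. Hence $\chi=0$.

(b) Since $T$ is bounded, $\iota$ maps the domain of the closure of $H_{red}$ into that of $\bar H$. The first operator thus equals $-i\int_0^tds\,e^{-i(t-s)\bar H}Te^{-isH_{red}}$, which is the integral of a norm continuous family of compact operators. For $f(x)=(x\pm i)^{-1}$ the second operator equals $-f(\bar H)Tf(H_{red})$. The functions $f$ for which it is compact form a closed algebra, which is all of $C_0(\mathbb R)$ by the Stone--Weierstrass theorem.

(c) Fix a nonzero smooth function $\eta$ of compact support. For large $\nu$ consider the unit vectors
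\begin{equation}\label{packet}
 \chi_{\nu,\vartheta}(n)\propto e^{-in\vartheta}\,\eta\big((n-\nu)/\nu^{3/4}\big).
\end{equation}
They satisfy $e^{im\theta}\chi_{\nu,\vartheta}=e^{im\vartheta}\chi_{\nu,\vartheta}+O(\nu^{-3/4})$, uniformly in $\vartheta$. Let $\lambda\in\mathbb R$. Since $F$ takes both signs, we can choose $\vartheta$ with $\sqrt\nu F(\vartheta)=\lambda$. Then $\|(H_{red}-\lambda)\chi_{\nu,\vartheta}\|=O(\nu^{-1/4})$. By (\ref{band}) the same bound holds for $\|(\bar H-\lambda)\iota\chi_{\nu,\vartheta}\|$, so $\lambda$ lies in the spectrum. $\square$

For a general lapse $\mathcal N_v$, translation invariance gives the exact identity
\[
 \iota^*\Big(\sum_v\mathcal N_vH_v\Big)\iota=\Big(N^{-3}\sum_v\mathcal N_v\Big)\,\iota^*H\iota .
\]
The family of Hamilton constraints therefore induces a single constraint, as it does classically. In contrast to \cite{kos} this constraint is not empty: its matrix elements are those of $H_{red}$ up to $O(|n|^{-1/2})$.

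\section{Comparison with Standard Loop Quantum Cosmology}

In the variables of LQC we have $\theta=\mu_oc$, where $\mu_o=1/N$ is the coordinate length of an edge, and $n$ is proportional to the triad variable $p$. The operator $H_{red}$ obtained from (\ref{hiso}) is the Thiemann-regularized difference operator with constant $\mu_o$. It has steps $0,\pm2,\pm4$. Up to finitely many basis vectors, $\ell^2(\Lambda)$ consists of the positively oriented parts of two of its super-selection sectors.

Any other sector arises by a fixed real shift of $n$. This changes the coefficients by $O(n^{-1/2})$, so (\ref{main}) holds for that sector as well. The dynamics $-\beta^{-2}\sqrt{3N^3n}\,\sin^2\theta$ of \cite{abl} is obtained by applying Theorem \ref{embed} to $-\beta^{-2}\sum_vH_v^E$.

\subsubsection*{Nonexistence of an Exact Embedding}

One may ask whether a better choice of states or of the factor ordering removes the error in (\ref{main}). For their symmetric sector, the authors of \cite{behm} argue from the classical Poisson algebra that the Hamiltonian should not be expected to preserve it. For geometric embeddings we can prove an obstruction and determine its size.

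Let us call a difference operator $H'$ with bounded steps an {\bf ordering} of $H_{red}$ if
\[
 \langle n+m|(H'-H_{red})|n\rangle=(f_m+o(1))\,n^{-1/2}
\]
for some constants $f_m$. This covers rearrangements of the shifts and the powers of $n$, as well as the finite differences of the volume that replace $\sqrt p$ in LQC.

\begin{thm}\label{nogo}
Let $\iota$ be any geometric embedding of the isotropic model, and let $H'$ be any ordering of $H_{red}$. Then
\[
 0<\limsup_{n\to\infty}\ n^{1/2}\,\|(H\iota-\iota H')|n\rangle\|<\infty .
\]
\end{thm}

The reason is that a small anisotropy requires an uncertain shear, and the shear makes the anisotropy spread. We express this through a positive commutator, in the manner of \cite{mourre}.

{\it Proof.} The upper bound follows from (G2). For the lower bound we take $\chi=\chi_{\nu,0}$ from (\ref{packet}) and put $u=\iota\chi$.

Let $S,\Sigma$ refer to the isotropic model and $S_B,\Sigma_B$ to Bianchi I. Let $s_0\in S$ be the quarter turn that exchanges the directions 1 and 2. We call an observable {\bf odd} if its symbol is $S_B$-invariant and changes sign under $s_0$. Such a symbol vanishes on $\Sigma$. For an odd observable of order $d$, (\ref{band}) thus gives
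\begin{equation}\label{odd}
 \|Au\|\le C\nu^{d-1/2}.
\end{equation}

{\it Step 1.} We claim that this improves to
\begin{equation}\label{odd2}
 \|Au\|\le C\nu^{d-3/4}
\end{equation}
if in addition $A^{cl}=O(|\theta|^2)$ on $\Sigma_B$. Since $\Delta$ is comparable to $\nu^2$ on all vectors involved, we may multiply by $\Delta^{-d/2}$ and assume $d=0$.

At a point of $\Sigma_B$, the differential of an $S_B$-invariant function is determined by its restriction to $T\Sigma_B$, as one sees by averaging a tangent vector over $S_B$. For an odd symbol of order zero, this restriction has along $\Sigma$ the form
\begin{equation}\label{jet}
 \phi_1(\theta)\,n^{-1}d(n_1-n_2)+\phi_2(\theta)\,d(\theta_1-\theta_2)
\end{equation}
with trigonometric polynomials $\phi_1,\phi_2$. To generate these differentials, consider
\[
 D=\sum_{e\parallel e_1}\Delta_e-\sum_{e\parallel e_2}\Delta_e,\qquad
 W=3\Delta^{-1}\sum_v(E_{v,2}+iE_{v,3})\cdot{\rm Ad}(h_{v,1})E_{v+e_1,2}.
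\]
The observable $W$ is bounded and of order zero. Its symbol equals $e^{i\theta_1}$ at the points of $\Sigma_B$ with $j_1=j_2=j_3$. Let $W_B$ and $W_S$ be its averages over $S_B$ and $S$.

The observables $Y_1=\Delta^{-1}D$ and $Y_2=W_B-s_0W_Bs_0^{-1}$ are odd and bounded. For $Y_1$, the coefficient $\phi_1$ in (\ref{jet}) is a nonzero constant and $\phi_2=0$. For $Y_2$ we have $\phi_2=ie^{i\theta}$. Hence
\[
 dA^{cl}=g_1(\theta)\,dY_1^{cl}+g_2(\theta)\,dY_2^{cl}
\]
along $\Sigma$, with trigonometric polynomials $g_1,g_2$. The hypothesis on $A$ implies $g_1(0)=g_2(0)=0$.

Let $G_k$ be a polynomial in $W_S$ and $W_S^*$ whose symbol restricts to $g_k$ on $\Sigma$. It is tangential, so $G_ku=\iota g_k(\theta)\chi+O(\nu^{-1})=O(\nu^{-3/4})$. The symbol of $A-Y_1G_1-Y_2G_2$ vanishes to second order on $\Sigma$, so by (\ref{band}) this operator maps $u$ to a vector of norm $O(\nu^{-1})$. Since the $Y_k$ are bounded, (\ref{odd2}) follows.

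{\it Step 2.} Put $\dot D=\frac1i[D,H]$ and $\ddot D=\frac1i[\dot D,H]$. The observables $D,\dot D,\ddot D$ are symmetric and odd, with orders $2,\frac32,1$. On $\Sigma_B$ we have $D^{cl}=(n_1^2-n_2^2)/N^3$ and, by (\ref{hB}),
\[
 H^{cl}=-\frac{N^3}{\beta^2}\sum_{(abc)}\sqrt{\frac{j_aj_b}{j_c}}\,\theta_a\theta_b+O(|\theta|^4).
\]
Thus $\dot D^{cl}=O(|\theta|)$ and $\ddot D^{cl}=O(|\theta|^2)$. From (\ref{odd}) and (\ref{odd2}) we obtain
\[
 \|Du\|\le C\nu^{3/2},\qquad\|\ddot Du\|\le C\nu^{1/4}.
\]
The observable $\frac1i[D,\dot D]$ has order $\frac52$ and symbol $4(j_1\partial_{\theta_1}-j_2\partial_{\theta_2})^2H^{cl}$ on $\Sigma_B$. At the isotropic points with $\theta=0$ this equals $8\beta^{-2}N^3j^{5/2}$. Using (\ref{band}) we find
\[
 c\nu^{5/2}\le|\langle u,[D,\dot D]u\rangle|\le2\|Du\|\,\|\dot Du\|,
\]
so that $\|\dot Du\|\ge c\nu$.

{\it Step 3.} The observable $M=D\dot D+\dot DD$ has order $\frac72$, and its symbol vanishes to second order on $\Sigma$. Hence $\|Mu\|\le C\nu^{5/2}$. Moreover $\frac1i[M,H]=2\dot D^2+D\ddot D+\ddot DD$. For real $\lambda$ and large $\nu$ it follows that
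\[
 2\|Mu\|\,\|(H-\lambda)u\|\ \ge\ |\langle u,[M,H]u\rangle|\ \ge\ 2\|\dot Du\|^2-C\nu^{7/4}\ \ge\ c\nu^2 .
\]
We conclude that
\begin{equation}\label{gap}
 \|(H-\lambda)u\|\ge c\nu^{-1/2},
\end{equation}
with $c$ independent of $\lambda$. Since $H$ is symmetric, this holds for complex $\lambda$ as well.

On the other hand, $F$ has a double zero at $\theta=0$, so it acts on $\chi$ as a second difference. This gives $\|H_{red}\chi\|=O(\nu^{-1})$, and therefore $H'\chi=\lambda\chi+o(\nu^{-1/2})$ with $\lambda=\nu^{-1/2}\sum_mf_m$. If the limit superior in the theorem were zero, the orthogonality used for (\ref{band}) would give $\|(H\iota-\iota H')\chi\|=o(\nu^{-1/2})$. Then $\|(H-\lambda)u\|=o(\nu^{-1/2})$, which contradicts (\ref{gap}). $\square$

\section{Conclusion}

We constructed a geometric embedding of the kind asked for in \cite{kos} and extended it to Bianchi I. Its states are gauge-projected powers of averaged holonomy matrix elements. They are normalizable solutions of the Gauss and diffeomorphism constraints, and the symmetric observables of the full theory act on them as the operators of LQC with relative error $1/|n|$. In the isotropic model the Hamiltonians and their unitary groups are intertwined modulo compact operators, and this determines the spectrum of the full Hamiltonian. Theorem \ref{nogo} shows that an error of this order is present for every geometric embedding.

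The scope of these results is limited in three ways, each of which suggests further work:

(1) They concern the graph-preserving Hamiltonian and therefore give LQC with constant $\mu_o$. Graph-changing constraints and the improved dynamics of \cite{aps} are not covered.

(2) The constants depend on $N$, so a simultaneous refinement of the graph requires further estimates.

(3) In the anisotropic models the estimates are uniform for bounded anisotropy. The regime in which one flux stays small while the others grow is not treated.

\begin{thebibliography}{99}

\bibitem{abl} A.~Ashtekar, M.~Bojowald, J.~Lewandowski, \emph{Mathematical structure of loop quantum cosmology}, Adv. Theor. Math. Phys. {\bf 7} (2003) 233.

\bibitem{kos} T.~A.~Koslowski, \emph{A cosmological sector in loop quantum gravity}, arXiv:0711.1098.

\bibitem{fleischhack} C.~Fleischhack, \emph{Loop quantization and symmetry: configuration spaces}, arXiv:1010.0449.

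\bibitem{bk} J.~Brunnemann, T.~A.~Koslowski, \emph{Symmetry reduction of loop quantum gravity}, arXiv:1012.0053.

\bibitem{engle} J.~Engle, \emph{Embedding loop quantum cosmology without piecewise linearity}, arXiv:1301.6210.

\bibitem{behm} C.~Beetle, J.~S.~Engle, M.~E.~Hogan, P.~Mendon\c ca, \emph{Diffeomorphism invariant cosmological sector in loop quantum gravity}, arXiv:1706.02424.

\bibitem{behm2} C.~Beetle, J.~S.~Engle, M.~E.~Hogan, P.~Mendon\c ca, \emph{Quantum isotropy and the reduction of dynamics in Bianchi I}, arXiv:2102.03901.

\bibitem{bodendorfer} N.~Bodendorfer, \emph{A quantum reduction to Bianchi I models in loop quantum gravity}, arXiv:1410.5608; \emph{An embedding of loop quantum cosmology in $(b,v)$ variables into a full theory context}, arXiv:1512.00713.

\bibitem{bruno} M.~Bruno, G.~Montani, E.~M.~Panno, \emph{Spin-network states for the Bianchi I and IX cosmological models from quantum constrained symmetries}, arXiv:2609.20703.

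\bibitem{kisielowski} M.~Kisielowski, \emph{Homogeneous-isotropic sector of loop quantum gravity: new approach}, arXiv:1911.09639.

\bibitem{dl} A.~Dapor, K.~Liegener, \emph{Cosmological effective Hamiltonian from full loop quantum gravity dynamics}, Phys. Lett. B {\bf 785} (2018) 506.

\bibitem{ydm} J.~Yang, Y.~Ding, Y.~Ma, \emph{Alternative quantization of the Hamiltonian in loop quantum cosmology}, Phys. Lett. B {\bf 682} (2009) 1.

\bibitem{kl} W.~Kami\'nski, K.~Liegener, \emph{Symmetry restriction and its application to gravity}, arXiv:2009.06311.

\bibitem{mak1} I.~M\"akinen, \emph{Quantum-reduced loop gravity from the perspective of full loop quantum gravity}, arXiv:2004.00309.

\bibitem{ac} E.~Alesci, F.~Cianfrani, \emph{Quantum-reduced loop gravity: cosmology}, arXiv:1301.2245.

\bibitem{mak2} I.~M\"akinen, \emph{Master constraint approach to quantum-reduced loop gravity}, arXiv:2311.16648.

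\bibitem{mak3} I.~M\"akinen, \emph{On the dynamics of single-vertex states in quantum-reduced loop gravity}, arXiv:2412.01375.

\bibitem{vol} A.~Ashtekar, J.~Lewandowski, \emph{Quantum theory of geometry II: volume operators}, Adv. Theor. Math. Phys. {\bf 1} (1998) 388.

\bibitem{almmt} A.~Ashtekar, J.~Lewandowski, D.~Marolf, J.~Mour\~ao, T.~Thiemann, \emph{Quantization of diffeomorphism invariant theories of connections with local degrees of freedom}, J. Math. Phys. {\bf 36} (1995) 6456.

\bibitem{gos} S.~Gielen, D.~Oriti, L.~Sindoni, \emph{Cosmology from group field theory formalism for quantum gravity}, Phys. Rev. Lett. {\bf 111} (2013) 031301.

\bibitem{aqg3} K.~Giesel, T.~Thiemann, \emph{Algebraic quantum gravity III: semiclassical perturbation theory}, arXiv:gr-qc/0607101.

\bibitem{ls} E.~R.~Livine, S.~Speziale, \emph{A new spinfoam vertex for quantum gravity}, Phys. Rev. D {\bf 76} (2007) 084028.

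\bibitem{qsd} T.~Thiemann, \emph{Quantum spin dynamics (QSD)}, Class. Quantum Grav. {\bf 15} (1998) 839.

\bibitem{aqg1} K.~Giesel, T.~Thiemann, \emph{Algebraic quantum gravity I: conceptual setup}, arXiv:gr-qc/0607099; \emph{IV: reduced phase space quantisation of loop quantum gravity}, arXiv:0711.0119.

\bibitem{dust} V.~Husain, T.~Paw{\l}owski, \emph{Time and a physical Hamiltonian for quantum gravity}, Phys. Rev. Lett. {\bf 108} (2012) 141301.

\bibitem{gqmm} A.~Garc\'\i a-Quismondo, G.~A.~Mena Marug\'an, \emph{Dapor--Liegener formalism of loop quantum cosmology for Bianchi I spacetimes}, arXiv:1911.09978.

\bibitem{mourre} E.~Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Commun. Math. Phys. {\bf 78} (1981) 391.

\bibitem{aps} A.~Ashtekar, T.~Paw{\l}owski, P.~Singh, \emph{Quantum nature of the big bang: improved dynamics}, Phys. Rev. D {\bf 74} (2006) 084003.

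\end{thebibliography}

\end{document}
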